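# Measurement Induced Chirality: Exact Flow and Diffusion in the Presence of Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic sequence of density measurements drives a chiral flow of free fermions on the Lieb lattice. The response of this flow to disorder has been studied by simulation and in a mean-field approximation. We determine it exactly in the Zeno limit, for vacancies, random hopping and random onsite potentials of any strength. The flow per cycle is $F=g^2/(1+g^2)$ and the diffusion constant is $D=\frac23 g/(1+g^2)$, where $g$ is the conductivity of an explicit resistor network. It follows that vacancies cause a true phase transition at the percolation threshold for every nonzero hopping probability, including the regime previously identified as a crossover. We also show that mean-field theory misses the leading coefficient at weak disorder. Finally, we prove that these results are stable at large finite measurement frequency, however long the protocol is run.

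## I. Introduction

Measurements can play the role of a periodic drive. Wampler *et al.* [1] showed that an eight-step pattern of density measurements produces chiral transport like that of an anomalous Floquet insulator [3]. For frequent measurements the dynamics becomes a periodically driven random walk with hopping probability $p$, and they expressed its flow through $6\times6$ transition matrices.

Khor, Wampler, Refael and Klich [2] added disorder. At perfect swapping ($p=1$), their simulations showed a percolation transition at a vacancy concentration $p_c\approx0.26$. For $p<1$ they reported a crossover. They treated random hopping and random potentials numerically and by averaging $p$ over the disorder.

In this work we show that all these cases obey

$$F=\frac{g^2}{1+g^2},\qquad D=\frac23\,\frac{g}{1+g^2},\qquad\text{so that}\qquad 9D^2=4F(1-F). \tag{1}$$

Here $g$ is the conductivity of the Lieb lattice with conductance $p_e/(1-p_e)$ on a bond of hopping probability $p_e$.

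The static idea behind Eq. (1) comes from the quantum Hall effect. Shimshoni and Auerbach [4], and Pryadko and Auerbach [5], reduced the steady state of a phase-incoherent planar network of edge channels to a resistor network with quantized Hall resistance. The resulting semicircle relation is that of Dykhne, Ruzin and Feng [6]. The correspondence between networks and Floquet drives is also known [7]. Recent work on odd diffusion [8] has treated a different chiral walk on percolation clusters [9], and has mapped odd Brownian motion in a random landscape to a conductor [10].

We identify the Zeno protocol as a network of the kind studied in Refs. [4,5], and then go beyond the static mapping in three ways:

- The flow of Refs. [1,2] belongs to a spreading front that never becomes stationary. We prove that it converges.
- The conductances can vanish or have infinite mean. We prove the duality needed in this degenerate setting.
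- At finite measurement frequency coherences survive and the network description fails. We bound the error uniformly in time.

The proofs use the test-function and div–curl ideas of homogenization theory [11,12].

Section II defines the model, and Sec. III derives Eq. (1). Sections IV and V apply it to the three kinds of disorder. Section VI treats finite measurement frequency, and Sec. VII gives an outlook. The longer derivations are in the appendices.

## II. The Measurement Protocol

We place the Lieb lattice on the points of $\mathbb Z^2$ with at least one even coordinate. From each site with $x,y$ even and $x+y\equiv0 \pmod 4$, draw the closed path right, right, down, down, left, left, up, up. The $i$th bonds of these paths are *active* in step $i$, and $A_i$ is the set of their endpoints. Every bond is active once per cycle, and the bonds at any site take their turns in counterclockwise order.

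Step $i$ consists of $n$ periods of free evolution of duration $\tau=T/8n$, each followed by a measurement of the densities outside $A_i$. At the end of the step, all sites outside $B_i=A_i\cap A_{i+1}$ are measured. The single-particle Hamiltonian $H$ has hopping elements $-t_e$ and onsite energies $W_v$. Starting from $t_e=1$, $W_v=0$, we consider the three models of Ref. [2]:

1. Each site is independently vacant with probability $p_\alpha$, and $t_e=0$ on its bonds.
2. The $t_e$ are independent and uniform on $[1-\delta t,1+\delta t]$.
3. The $W_v$ are independent and uniform on $[-\delta W,\delta W]$.

In the Zeno limit $n\to\infty$, the densities at the ends $v,v'$ of an active bond are exchanged with probability [1,2]

$$p_e=\frac{4t_e^2}{\Omega_e^2}\sin^2\frac{\Omega_eT}{16},\qquad \Omega_e^2=4t_e^2+(W_v-W_{v'})^2. \tag{2}$$

For a clean bond this is $p=\sin^2(T/8)$.

To define the flow, fill the half $x<x_0$ of a large box and run $N$ cycles. Let $NF_N$ be the gain in particle number below a cut $y=y_0$. We send the box size to infinity and average over the disorder and over the offsets $(x_0,y_0)\in[0,4)^2$.

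To define the diffusion constant, let $\overline{\Delta x^2}$ be the mean square displacement after $N$ cycles, averaged over the disorder and all starting sites. Counting time in steps, set $D_N=2\overline{\Delta x^2}/8N$. A rotation by $90^\circ$ only changes the step at which the cycle begins, which plays no role below, so $\Delta y$ gives the same limit.

We call a random field *stationary* if it is covariant under the translations $(2,\pm2)$. The symbol $\langle\cdot\rangle$ denotes its expected sum, over sites or over bonds, per unit area.

Both observables are determined by the evolution of the linear profile $\rho=x$. Write the density at later times as $\rho=x+u$, with $u$ stationary. Let $\mathbf j$ be the current density per cycle, averaged over $N$ cycles. Appendix A shows that

$$F_N=j_y,\qquad D_N=\tfrac23\sigma_N,\qquad \sigma_N\equiv-j_x. \tag{3}$$

## III. Exact Flow and Diffusion in the Zeno Limit

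### A. The resistor network

For a bond $e$ directed from $v$ to $v'$, with unit vector $\hat{\mathbf e}$, put

$$\nabla V=V_{v'}-V_v,\qquad \nabla^*\psi=\psi_{\rm left}-\psi_{\rm right}.$$

Here $V$ is defined on sites and $\psi$ on plaquettes. A *trial function* is a linear function of position plus a stationary square-integrable field. If $V$ and $\psi$ are trial functions with slopes $\mathbf a$ and $\mathbf b$, then

$$\langle\nabla V\,\nabla^*\psi\rangle=a_xb_y-a_yb_x. \tag{4}$$

The stationary parts drop out on summing by parts, because $\nabla^*\psi$ has no divergence and $\nabla V$ has no circulation. The linear parts give the right side directly.

Set $c_e=p_e/(1-p_e)$. The conductivity of this network and that of its dual are

$$g=\inf_V\langle c\,(\nabla V)^2\rangle,\qquad g^*=\inf_\psi\langle c^{-1}(\nabla^*\psi)^2\rangle. \tag{5}$$

The slopes are unit vectors along an axis, and $0\cdot\infty=0$. We call the averages in Eq. (5) *energies*.

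**Result 1.** *For any $T>0$ and any of the three disorder models, except vacancies with $p=1$ and $p_\alpha=p_c$ simultaneously, $F_N$ and $D_N$ converge in the Zeno limit to the values (1). If $g=\infty$, these values are $F=1$, $D=0$.*

The mechanism is as follows. At any time, let $f(v)$ be the plaquette passed on turning counterclockwise from the last active bond at $v$ to the next one. When $e$ is active, $f(v)$ moves from the right of $e$ to its left, and $f(v')$ moves from the left to the right. If $d=\rho_{v'}-\rho_v$ before the step, the charge sent from $v$ to $v'$ is $I=-p_ed$.

Consider the profile $\rho_v=V_v+\psi_{f(v)}$. It has $d=\nabla V+\nabla^*\psi$, and it keeps its form if $\rho_v$ grows by $\nabla^*\psi$. It is therefore a periodic solution when

$$s\equiv(1-p_e)\nabla^*\psi-p_e\nabla V=0. \tag{6}$$

This is Ohm's law $\nabla^*\psi=c\nabla V$, with $\psi$ as stream function, as in Refs. [4,5].

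In an infinite disordered system we use approximate solutions. For $V,\psi$ of finite energy, $s$ vanishes on bonds with $p_e\in\{0,1\}$. By Eq. (4), the error in Ohm's law is

$$\eta\equiv\Big\langle\frac{s^2}{p_e(1-p_e)}\Big\rangle=\langle c(\nabla V)^2\rangle+\langle c^{-1}(\nabla^*\psi)^2\rangle-2(a_xb_y-a_yb_x). \tag{7}$$

Appendix B proves that either $g=0$, or $g^*=0$ and $g=\infty$, or $gg^*=1$. Write $g=\tan\theta$. In all three cases, $\eta$ can be made arbitrarily small for each of the two choices

$$(\mathbf a,\mathbf b)=(\cos\theta\,\hat{\mathbf x},\ \sin\theta\,\hat{\mathbf y}),\qquad(\mathbf a,\mathbf b)=(\cos\theta\,\hat{\mathbf y},\ -\sin\theta\,\hat{\mathbf x}). \tag{8}$$

When $g=0$ we take $\psi=0$, and when $g=\infty$ we take $V=0$.

### B. Convergence of the flow

We need two identities. First, an active bond changes $u_v^2+u_{v'}^2$ by $-2p_e(1-p_e)d^2-2I\hat e_x$. Since $u=0$ initially and $N\mathbf j=\sum_{\rm cycles}\langle I\hat{\mathbf e}\rangle$,

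$$\langle u_N^2\rangle+2\sum_{\rm cycles}\langle p_e(1-p_e)d^2\rangle=2N\sigma_N. \tag{9}$$

Second, introduce the time-periodic test function

$$K_v=V_v-\psi_{f(v)}=\boldsymbol\kappa\cdot\mathbf r_v+w_v,\qquad\boldsymbol\kappa=\mathbf a-\mathbf b,$$

where $w$ is stationary. When $e$ is active, $w_v$ and $w_{v'}$ change by $-\nabla^*\psi$ and $+\nabla^*\psi$. Afterwards $K_{v'}-K_v=\nabla V+\nabla^*\psi$. The change of $u_vw_v+u_{v'}w_{v'}$ is thus

$$I(\nabla V+\nabla^*\psi-\boldsymbol\kappa\cdot\hat{\mathbf e})+(d-\hat e_x)\nabla^*\psi=d\,s-I\,\boldsymbol\kappa\cdot\hat{\mathbf e}-\hat e_x\nabla^*\psi .$$

Summing over $N$ cycles and using Eq. (4) gives

$$\boldsymbol\kappa\cdot\mathbf j+b_y=\frac1N\sum_{\rm cycles}\langle d\,s\rangle-\frac{\langle w\,u_N\rangle}{N}. \tag{10}$$

By Cauchy–Schwarz and Eq. (9), the right side has modulus at most $\sqrt{\sigma_N}\,\big(\sqrt\eta+\sqrt{2\langle w^2\rangle/N}\big)$.

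The two choices (8) give orthonormal vectors $\boldsymbol\kappa$. The left side of Eq. (10) vanishes for both exactly when $\mathbf j$ equals

$$\mathbf j_*=(-\sin\theta\cos\theta,\ \sin^2\theta).$$

Let $\varepsilon$ be the sum of $\sqrt\eta+\sqrt{2\langle w^2\rangle/N}$ over the two choices. Then $|\mathbf j-\mathbf j_*|\le\varepsilon\sqrt{\sigma_N}$, while $\sigma_N\le\frac12+|\mathbf j-\mathbf j_*|$. Hence

$$|\mathbf j-\mathbf j_*|\le\varepsilon+\varepsilon^2. \tag{11}$$

Letting $N\to\infty$ and then $\eta\to0$ gives $\mathbf j\to\mathbf j_*$. With Eq. (3), this proves Result 1. Appendix A shows that $D$ is unchanged if the displacement is measured from the center of mass, as it is in Ref. [2].

### C. The clean system

Without disorder, linear functions are the minimizers in Eq. (5), and $g=p/[2(1-p)]$. Therefore

$$F=\frac{p^2}{p^2+4(1-p)^2},\qquad D=\frac43\,\frac{p(1-p)}{p^2+4(1-p)^2}. \tag{12}$$

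The diffusion constant peaks at $p=2/3$, where $D=1/3$ and $F=1/2$. By Eq. (1), none of the three kinds of disorder can raise $D$ above $1/3$.

## IV. Site Dilution and the Percolation Threshold

Let $p_c$ be the vacancy concentration at which the remaining sites cease to percolate. Numerically, $p_c\approx0.26$ [13].

### A. Perfect swapping: a quantized jump

For $p=1$, Appendix B gives $g=\infty$ when $p_\alpha<p_c$ and $g=0$ when $p_\alpha>p_c$. The flow is exactly $1$ in the first case and $0$ in the second, and $D=0$ in both. This proves the percolation picture of Ref. [2] in the infinite system.

### B. Away from perfect swapping: a continuous transition

For $0<p<1$, all surviving bonds have the same conductance. Let $\Sigma(p_\alpha)$ be the conductivity of the diluted lattice divided by that of the full lattice. It does not depend on $p$, and Result 1 becomes

$$F=\frac{p^2\Sigma^2}{p^2\Sigma^2+4(1-p)^2},\qquad D=\frac43\,\frac{p(1-p)\Sigma}{p^2\Sigma^2+4(1-p)^2}. \tag{13}$$

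A single function of $p_\alpha$ thus determines the whole phase diagram.

Appendix B shows that $\Sigma>0$ for $p_\alpha<p_c$. It also shows that $\Sigma\le P_\infty$, the probability that a given bond belongs to an infinite cluster. This probability vanishes for $p_\alpha\ge p_c$. It is upper semicontinuous, being a decreasing limit of polynomials, so it tends to zero as $p_\alpha\uparrow p_c$.

*For every $0<p<1$, the flow is therefore strictly positive below $p_c$, vanishes continuously at $p_c$, and is identically zero above it.* The crossover reported in Ref. [2] is a phase transition in the infinite system.

Equation (13) also fixes the critical behavior. Suppose, as is standard, that $\Sigma\sim(p_c-p_\alpha)^\mu$ with the two-dimensional conductivity exponent, known numerically to be $\mu\approx1.31$ [14]. Then

$$F\sim(p_c-p_\alpha)^{2\mu},\qquad D\sim(p_c-p_\alpha)^\mu .$$

An onset with exponent $2\mu\approx2.62$ would be hard to distinguish from a crossover on small lattices. The flow reaches $1/2$ at $\Sigma=2(1-p)/p$, so as $p\to1$ the continuous transition sharpens into the jump over a width of order $(1-p)^{1/\mu}$.

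## V. Lattice Distortion and Onsite Potential Disorder

For random hopping and random potentials, $0<p_e<1$ almost surely, and Appendix B gives $0<g<\infty$. Neither the flow nor the diffusion constant vanishes at any finite disorder strength. Equation (1) also gives

$$\frac{dF}{d\ln g}=\frac92D^2 .$$

As a function of $\ln g$, the flow is steepest exactly where $D$ is largest. This accounts for the coincidence of these two features noticed in Ref. [2].

We next compare with the mean-field approximation, in which $p_e$ is replaced by its average. Take $T=4\pi$, and let the variables $\xi$ be independent and uniform on $[-1,1]$. Equation (2) gives $1/c_e=\lambda^2r_e\,[1+O(\lambda^2)]$, uniformly in $\xi$, with

- $\lambda=\pi\delta t/2$ and $r_e=\xi_e^2$ for random hopping;
- $\lambda=\delta W/2$ and $r_e=(\xi_v-\xi_{v'})^2$ for random potentials.

Let $\varrho>0$ be the value of $g^*$ for resistances $r_e$. Since $g^*$ is monotone and homogeneous in the resistances,

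$$1-F=\varrho^2\lambda^4\,[1+O(\lambda^2)],\qquad D=\tfrac23\varrho\lambda^2\,[1+O(\lambda^2)]. \tag{14}$$

Mean-field theory replaces $\varrho$ by $2\,\mathbb E r_e$, which is the energy of the trial function $\psi=y$. This function is not the minimizer, because $r_e\nabla^*y$ has nonzero circulation around a plaquette almost surely. Hence $\varrho<2\,\mathbb Er_e$. Mean-field theory gives the right powers of $\lambda$ but the wrong coefficients, even for arbitrarily weak disorder.

For random hopping the gap is easy to bound. The resistance $R$ of one side of a plaquette has mean $m_1=2/3$, variance $m_2=8/45$ and third central moment $m_3=32/945$. The trial function $\psi=y+\frac12(R_{\rm top}-R_{\rm bottom})$ gives

$$\varrho\le m_1-m_2+\frac{10m_1m_2+4m_3}{16}=\frac47 .$$

The mean-field value is $2/3$, so as $\lambda\to0$ it overestimates $1-F$ by a factor of at least $49/36$.

## VI. Results Away from the Zeno Limit

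The Zeno expansion of Ref. [1] is controlled for $N\ll n$ cycles. The following result, proved in Appendix C, removes this restriction. We write $F_N^{(n)}$ and $D_N^{(n)}$ for the observables of the full quantum protocol.

**Result 2.** *In every case covered by Result 1, $F_N^{(n)}\to F$ and $D_N^{(n)}\to D$ when $n$ and $N$ tend to infinity in any manner. Moreover, for large $n$,*

$$\limsup_{N\to\infty}\Big(|F_N^{(n)}-F|+|D_N^{(n)}-D|\Big)\le \frac{C}{\sqrt n} \tag{15}$$

*in the clean system, for vacancies at perfect swapping, and whenever $p_e$ is bounded away from $0$ and $1$. The constant $C$ depends on $T$ and the disorder parameters.*

Consider vacancies with $p>0$. For each $p_\alpha<p_c$, Result 2 implies $\liminf_NF_N^{(n)}>0$ once $n$ is large enough.

For $p_\alpha>p_c$, only clusters that straddle both the initial interface and the cut can carry charge across the cut. Cluster sizes have an exponential tail, so the expected total size of these clusters is finite. Hence $F_N^{(n)}=O(1/N)$ for every $n$. Each of the two phases therefore survives at finite measurement frequency.

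## VII. Discussion and Outlook

In the Zeno limit, the disorder enters transport through the single number $g$. The relation $9D^2=4F(1-F)$ has no adjustable parameter, and it can be tested without knowing which of the three kinds of disorder is present.

Reference [2] speculated that time-dependent disorder should act like quenched disorder in this limit. It does not. Suppose the disorder is redrawn independently at each step. The average of the product of transition matrices is then the product of their averages, so Eq. (12) holds exactly with $p$ replaced by $\mathbb Ep_e$. For sites that are blocked at random, $\mathbb Ep_e=(1-p_\alpha)^2p$. The flow then stays positive for all $p_\alpha<1$, and there is no percolation transition.

Several questions remain open. We have not treated the point $p=1$, $p_\alpha=p_c$. At fixed finite $n$ we bound the long-time flow but do not prove that it converges, and we do not claim that the rate in Eq. (15) is optimal. Reference [2] also observed that less frequent measurements can enhance the flow at intermediate potential disorder. Result 2 shows that any such enhancement disappears as $n\to\infty$, but does not decide whether it occurs at long times.

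## Appendix A: Flow and diffusion from the linear profile

Averaged over outcomes, one period of evolution followed by a measurement acts on the correlation matrix as $G\mapsto\Pi\,\mathcal UG$ [1]. Here $\mathcal UG=UGU^\dagger$ and $U=e^{-i\tau H}$. The map $\Pi=\Pi_A$ deletes every off-diagonal element unless both its indices lie in the unmeasured set $A$. The Zeno protocol has the same form, with one operation per step, generated by the restriction $H_{A_i}$ of $H$ to $A_i$.

On stationary Hermitian matrices, use the inner product $(O,O')=\langle(OO')_{vv}\rangle$. Then $\mathcal U$ is an isometry, $\Pi$ is an orthogonal projection, and $\mathcal L=-i[H,\cdot]$ is bounded and antisymmetric.

Let $X$ and $Z$ be the diagonal matrices $x$ and $\boldsymbol\kappa\cdot\mathbf r$. The matrix $\alpha_Z=U^\dagger ZU-Z$ is stationary. Starting from $G=X$, write $G=X+u$, so that one operation acts as

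$$u\mapsto\Pi\,\mathcal U(u-\alpha_X).$$

Define the current of the $k$th operation, and its average per cycle, by

$$\boldsymbol\kappa\cdot\mathbf j_k=(\alpha_Z,\ u_{k-1}-\tfrac12\alpha_X),\qquad \mathbf j=\frac1N\sum_k\mathbf j_k. \tag{A1}$$

For an isolated pair of sites, Eq. (A1) is the charge transferred times $\boldsymbol\kappa\cdot\hat{\mathbf e}$, in agreement with Sec. III.

Let $\Delta_k$ be the part of $G$ erased by the $k$th measurement. Then $\|u_k\|^2+\|\Delta_k\|^2=\|u_{k-1}-\alpha_X\|^2$. Summing over all operations generalizes Eq. (9):

$$\|u_{\rm final}\|^2+\sum_k\|\Delta_k\|^2=2N\sigma_N. \tag{A2}$$

*Flow.* The identity matrix is invariant. Exchanging particles and holes, we may therefore start from the projector $S$ on $x>x_0$ and count the gain in the region $y>y_0$, whose projector is $Q$. One operation contributes

$$\operatorname{Tr}\big[(U^\dagger QU-Q)(G-S)\big]-\frac12\sum_{v,v'}|U_{v'v}|^2(Q_{v'}-Q_v)(S_{v'}-S_v).$$

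The second term uses $|U_{vv'}|=|U_{v'v}|$, which holds because $H$ is real. In each term, one factor decays exponentially away from the cut and the other away from the interface. Both terms therefore converge as the box grows.

By stationarity, averaging over offsets is the same as integrating over all $(x_0,y_0)$ and taking the sum per unit area. We have $\int(G-S)\,dx_0=u$ and $\int(U^\dagger QU-Q)\,dy_0=\alpha_Z$ with $Z=y$. The second term becomes $-\frac12(\alpha_Z,\alpha_X)$. This is Eq. (A1), so $F_N=j_y$.

*Diffusion.* Let $\Phi$ be the evolution up to a given time, and put

$$\mathsf m=\Phi(X^2)-X\Phi(X)-\Phi(X)X+X^2 .$$

This matrix is stationary. Its diagonal element at $v'$ is $\sum_vP(v\to v')(x_v-x_{v'})^2$. One operation maps it to $\Pi\,\mathcal U(\mathsf m-\alpha_Xu-u\alpha_X+\alpha_X^2)$, which changes its trace per unit area by $-2j_{k,x}$. There are $3/4$ sites per unit area, so $\frac34\overline{\Delta x^2}=2N\sigma_N$. This completes the proof of Eq. (3).

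*Center of mass in the Zeno limit.* The mean displacement from a given site is the field $u_N$ of the time-reversed protocol, which is a mirror image of the original. It thus suffices to show $\langle u_N^2\rangle=o(N)$.

A linear combination of the two trial pairs (8) has $\mathbf a+\mathbf b=\hat{\mathbf x}$ and arbitrarily small $\eta$. The field $z_v=\rho_v-V_v-\psi_{f(v)}$ is then stationary. An active bond changes $z_v^2+z_{v'}^2$ by

$$-2(p_e\nabla z-s)\big((1-p_e)\nabla z+s\big)\le\frac{s^2}{2p_e(1-p_e)} .$$

Hence $\limsup\langle u_N^2\rangle/N\le\eta/2$, as required.

## Appendix B: Duality for degenerate conductances

For conductances bounded away from $0$ and $\infty$, $gg^*=1$ is the Keller–Dykhne duality [15]. Here we need it without those bounds. Equation (4) and Cauchy–Schwarz show that the product of the two energies, for slopes $\hat{\mathbf x}$ and $\hat{\mathbf y}$, is at least $1$ whenever both are finite. In particular, $g^*=0$ forces $g=\infty$.

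We use Kesten's results for matching pairs of periodic planar lattices with an axis of symmetry [16]:

- For $p_\alpha>p_c$, clusters of present sites have an exponential size tail. At $p_c$ they are almost surely finite.
- For $p_\alpha<p_c$, clusters of vacant sites have an exponential size tail, where two sites count as adjacent if they share a plaquette.

A *hole* is a maximal set of plaquettes connected across bonds with $c=0$, and may be a single plaquette. By the second statement, holes have an exponential size tail for $p_\alpha<p_c$ and $p>0$.

### 1. Vacancy models with $g=0$ or $g=\infty$

The case $p=0$ is trivial. For $0<p<1$, replace $x$ by its cluster average on every cluster of at most $\ell$ sites. Using this trial function and letting $\ell\to\infty$ gives $\Sigma\le P_\infty$. Hence $g=0$ for $p_\alpha\ge p_c$.

For $p=1$ and $p_\alpha>p_c$, replacing $x$ by its average on every cluster gives a trial function of zero energy, so $g=0$. For $p=1$ and $p_\alpha<p_c$, replacing $y$ by its average on every hole gives $g^*=0$. In both cases $\eta=0$ is attained.

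### 2. The remaining cases

Now $c<\infty$ almost surely. Call a bond *strong* if $c>M$ and *weak* if $c<1/M$. Strong clusters are sets of sites connected by strong bonds. Weak clusters are sets of plaquettes connected across weak bonds.

For large $M$, both kinds of cluster have exponential size tails. With vacancies, there are no strong bonds and the weak clusters are the holes. In the other two models, strong and weak bonds have small probability, and bonds without a common site are independent, so a Peierls estimate applies.

Averaging $x$ over strong clusters and $y$ over weak clusters gives trial functions of finite energy. Thus $g$ and $g^*$ are finite, and hence both positive.

Take minimizing sequences with slopes $\hat{\mathbf x}$ for $V$ and $\hat{\mathbf y}$ for $\psi$. Their gradients converge in the respective energy norms to unique fields $E$ and $J$. Put $I=cE$, with $I=0$ where $c=0$, and put $E'=J/c$ where $c>0$. Minimality and Eq. (4) give

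$$\langle I\nabla V\rangle=g,\qquad\langle E'\nabla^*\psi\rangle=g^*,\qquad\langle IE'\rangle=\langle EJ\rangle=1, \tag{B1}$$

for all finite-energy trial functions with these slopes.

*The field $I$ is integrable.* Vary $V$ by a bounded stationary function supported on sites whose conductances are all below an arbitrary cutoff. This shows that $I$ has no divergence.

The field $E$ sums to zero around every loop of bonds with $c>0$, so $I$ has no directed cycles. Within a strong cluster it therefore decomposes into paths. On any bond of the cluster, $|I|$ is at most the sum of $|I|$ over the non-strong bonds touching the cluster. On those bonds $I^2\le McE^2$. Cauchy–Schwarz and the tail of the cluster size now give $\langle|I|\rangle<\infty$.

*The field $E'$ extends to an integrable gradient.* Vary $\psi$ by bounded stationary functions that are constant on holes, with a similar cutoff on $1/c$ along their boundaries. This shows that $E'$ has zero circulation around each hole.

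Choose a spanning tree of each hole by a translation-invariant rule. Define $E'$ on the bonds crossed by the tree so that its circulation vanishes around every plaquette, and set it to zero on the other bonds with $c=0$.

Regarded as a current on the dual lattice, $E'$ has no divergence. It also has no directed cycle: $J=cE'$ sums to zero along every dual loop, so such a cycle would have to lie within one of the trees. The preceding argument, applied to weak clusters, gives $\langle|E'|\rangle<\infty$.

*Mean values.* Summation by parts gives $\langle I\nabla\phi\rangle=0$ for bounded stationary $\phi$. By truncation and dominated convergence, this extends to every stationary $\phi$ for which $I\nabla\phi$ is integrable. Taking $\phi=V-x$ in Eq. (B1) gives $\langle I\hat e_x\rangle=g$. Reflection symmetry of the disorder and uniqueness of $E$ give $\langle I\hat e_y\rangle=0$.

In the same way, $\langle E'\nabla^*y\rangle=g^*$. We can therefore write

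$$E'=\mathbf h\cdot\hat{\mathbf e}+\nabla\chi,\qquad h_x=g^*,$$

where $\chi$ has stationary integrable increments with zero mean along lattice lines.

*The product.* Take the square $[0,4L]^2$ and set $\chi(0)=0$. Since $I$ has no divergence, the sum of $I\nabla\chi$ over the bonds of the square equals the boundary sum of $\chi$ times the outgoing current.

The ergodic theorem along each side gives $\max|\chi|=o(L)$ on the boundary, in probability. The sum of $|I|$ over outgoing bonds has expectation $O(L)$. The boundary sum is therefore $o(L^2)$ in probability.

The field $I\nabla\chi$ is integrable, so the two-dimensional ergodic theorem gives $\langle I\nabla\chi\rangle=0$. Finally,

$$1=\langle IE'\rangle=\mathbf h\cdot\langle I\hat{\mathbf e}\rangle=g^*g .$$

## Appendix C: Finite measurement frequency

In this appendix, $C$ denotes constants that depend only on $T$ and the bounds on $H$, and $n$ is large.

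Number the steps consecutively, $i=1,\dots,8N$. Let $\delta_i^2$ be the sum of $\|\Delta_k\|^2$ over step $i$, and set $\delta_0=1$ and $\bar\delta_i=\delta_i+\delta_{i-1}$. Equation (A2) gives

$$\sum_i\bar\delta_i^2\le C(N\sigma_N+1). \tag{C1}$$

Fix a step, and write $A=A_i$, $B=B_{i-1}$ and $\Pi=\Pi_A$. Let $G_0$ be the state at its start, and let $G_k=\Pi\,\mathcal UG_{k-1}$ for $k\le n$. The projection $\Pi_{B_i}$ is then applied to $G_n$. We repeatedly use Taylor's formula:

$$\|(\mathcal U-1)G\|\le\tau\|\mathcal LG\|,\qquad\|(\mathcal U^{\pm1}-1\mp\tau\mathcal L)G\|\le C\tau^2\|\mathcal LG\|. \tag{C2}$$

### 1. The erased coherence controls the gradients

The matrix $G_0$ has coherences only between sites of $B$, which are at least four bonds apart. The only nonzero elements of $\Pi_B[H,G_0]$ are therefore $(W_v-W_{v'})(G_0)_{vv'}$, with $v\ne v'$ in $B$.

These vanish unless the potential is random. In that case $t_e=1$, and $[H,G_0]_{qv'}=-(G_0)_{vv'}$ for any neighbor $q$ of $v$. In all cases, then,

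$$\|\mathcal LG_0\|\le C\|(1-\Pi_B)\mathcal LG_0\|\le C\|(1-\Pi_{A_i})\mathcal LG_0\|+C\|(1-\Pi_{A_{i-1}})\mathcal LG_0\| .$$

The first operation of the step gives $\|(1-\Pi_{A_i})(\mathcal U-1)G_0\|\le\delta_i$. If $\Delta$ is the part erased in the preceding operation, then $\mathcal U^{-1}(G_0+\Delta)$ is fixed by $\Pi_{A_{i-1}}$. Hence $\|(1-\Pi_{A_{i-1}})(\mathcal U^{-1}-1)G_0\|\le\delta_{i-1}$.

By Eq. (C2), $\tau\|\mathcal LG_0\|\le C\bar\delta_i+C\tau^2\|\mathcal LG_0\|$, and the last term can be absorbed on the left. For $i=1$ the resulting bound holds because $G_0=X$. Equation (C2) also gives $\|\mathcal LG_k\|\le(1+C\tau)\|\mathcal LG_{k-1}\|$. Thus

$$\tau\|\mathcal LG_k\|\le C\bar\delta_i\qquad(0\le k\le n).$$

Now define $\epsilon_k=\tau^2\|(1-\Pi)\mathcal LG_{k-1}\|+\tau^3\|\mathcal LG_{k-1}\|$. By Eq. (C2), $\epsilon_k\le\tau\|\Delta_k\|+C\tau^2\bar\delta_i$. Cauchy–Schwarz gives

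$$\sum_{k=1}^n\epsilon_k\le Cn^{-1/2}\,\bar\delta_i. \tag{C3}$$

### 2. Comparison with one Zeno step

Let $\mathcal L_A$ and $\mathcal U_A$ be generated by $H_A$. On matrices fixed by $\Pi$ we have $\mathcal L_A=\Pi\mathcal L$. Expanding to second order,

$$\Pi\,\mathcal UG-\mathcal U_AG=\tfrac12\tau^2\,\Pi\mathcal L(1-\Pi)\mathcal LG+O(\tau^3\|\mathcal LG\|).$$

Hence $\|G_n-\mathcal U_A^nG_0\|\le C\sum_k\epsilon_k$.

Let $d$ be the density difference of $G_0$ across an active bond. In $\mathcal U_A^nG_0$, that bond carries a coherence of modulus $\sqrt{p_e(1-p_e)}\,|d|$. The final projection erases the coherence on every active bond. Summing over these bonds only, we obtain

$$\langle p_e(1-p_e)d^2\rangle_{\text{step }i}\le C\bar\delta_i^2. \tag{C4}$$

### 3. The test identity

For $K=Z+w$ and $G=X+u$, define

$$\beta_H(\tau)=(w,\ \mathcal UG-G)+(\alpha_Z,\ u-\tfrac12\alpha_X).$$

Then $\beta_H(0)=0$, and differentiation gives

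$$\beta_H'(0)=(w,\mathcal LG)-(\mathcal LZ,u),\qquad\beta_H''(\tau)=-(\mathcal LK,\ e^{\tau\mathcal L}\mathcal LG).$$

The second formula uses that $(\mathcal LZ,e^{\tau\mathcal L}\mathcal LX)$ is even in $\tau$, which follows by complex conjugation because $H$ is real. If $K$ and $G$ are fixed by $\Pi$, the first derivatives for $H$ and $H_A$ agree. For $G=G_{k-1}$ we therefore have

$$|\beta_H-\beta_{H_A}|\le C\|\mathcal LK\|\,\epsilon_k. \tag{C5}$$

Let $K_n$ be the diagonal test function of Sec. III at the end of the step. Put $K_k=\mathcal U_A^{k-n}K_n=Z+w_k$. As above, $\|\mathcal LK_k\|\le C\Gamma$, where $\Gamma$ is the largest value of $\|\mathcal LK_n\|$ over the eight steps. Since $w_k$ is fixed by $\Pi$,

$$(w_k,u_k)-(w_{k-1},u_{k-1})+\boldsymbol\kappa\cdot\mathbf j_k=\beta_H+(w_k-w_{k-1},u_{k-1}),$$

with $\beta_H$ evaluated on $K_k$ and $G_{k-1}$.

If $H$ is replaced by $H_A$, the terms on the right that contain $u_{k-1}$ add up to $(\mathcal U_A^{-1}K_k-K_{k-1},u_{k-1})=0$. The right side is then independent of the state.

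Sum over $k$ and use Eqs. (C3) and (C5). The quantity $(w_n,u_n)+\sum_k\boldsymbol\kappa\cdot\mathbf j_k$ differs by at most $C\Gamma n^{-1/2}\bar\delta_i$ from its value for a Zeno step started from the same $G_0$. That value depends only on the diagonal of $G_0$, and it is the one computed in Sec. III B. The final projection does not affect $(w_n,u_n)$, because $w_n$ is diagonal.

Equation (10) therefore holds with an additional error of at most $C\Gamma n^{-1/2}N^{-1}\sum_i\bar\delta_i$. Using Eqs. (A2), (C1) and (C4), we find

$$|\mathbf j-\mathbf j_*|\le\varepsilon\sqrt{\sigma_N+1/N},\qquad\varepsilon=C\sum\Big(\sqrt\eta+\frac{\|w\|}{\sqrt N}+\frac{\Gamma}{\sqrt n}\Big), \tag{C6}$$

where the sum runs over the two choices (8). As before, $|\mathbf j-\mathbf j_*|\le\varepsilon+\varepsilon^2$ for $N\ge2$. Fixing the trial functions, sending $n,N\to\infty$, and then sending $\eta\to0$ proves the first part of Result 2.

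For the rate, note that $\Gamma^2\le C\langle(\nabla V)^2+(\nabla^*\psi)^2\rangle$. If $p_e$ is bounded away from $0$ and $1$, the energies control this quantity, so $\Gamma$ stays bounded as $\eta\to0$. In the clean system, and for vacancies at perfect swapping, $\eta=0$ is attained with finite $\Gamma$. In each case Eq. (C6) gives Eq. (15).

## References

[1] M. Wampler, B. J. J. Khor, G. Refael and I. Klich, *Stirring by staring: measurement induced chirality*, arXiv:2108.05906.

[2] B. J. J. Khor, M. Wampler, G. Refael and I. Klich, *Measurement induced chirality II: diffusion and disorder*, arXiv:2306.11150.

[3] M. S. Rudner, N. H. Lindner, E. Berg and M. Levin, Phys. Rev. X **3**, 031005 (2013).

[4] E. Shimshoni and A. Auerbach, Phys. Rev. B **55**, 9817 (1997).

[5] L. P. Pryadko and A. Auerbach, *Hall resistivity and dephasing in the quantum Hall insulator*, arXiv:cond-mat/9808062.

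[6] A. M. Dykhne and I. M. Ruzin, Phys. Rev. B **50**, 2369 (1994); I. Ruzin and S. Feng, Phys. Rev. Lett. **74**, 154 (1995).

[7] A. C. Potter, J. T. Chalker and V. Gurarie, Phys. Rev. Lett. **125**, 086601 (2020).

[8] C. Hargus, J. M. Epstein and K. K. Mandadapu, Phys. Rev. Lett. **127**, 178001 (2021); J. Wójcik and E. Kalz, arXiv:2602.09920.

[9] J. Uhlig, J. Wójcik, R. Metzler and E. Kalz, arXiv:2609.12680; J. Uhlig, R. Metzler and E. Kalz, arXiv:2611.29537.

[10] Y. Zhang, Y. Hu, W. Cai, G. Wang and Z. Huang, arXiv:2612.43499.

[11] L. Tartar, *The General Theory of Homogenization* (Springer, 2009); M. Briane and J. Casado-Díaz, Commun. Partial Differ. Equ. **32**, 935 (2007).

[12] M. Biskup, *Recent progress on the random conductance model*, Probab. Surveys **8**, 294 (2011).

[13] W. S. Oliveira, J. P. de Lima, N. C. Costa and R. R. dos Santos, Phys. Rev. E **104**, 064122 (2021).

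[14] P. Grassberger, Physica A **262**, 251 (1999).

[15] J. B. Keller, J. Math. Phys. **5**, 548 (1964); A. M. Dykhne, Sov. Phys. JETP **32**, 63 (1971).

[16] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Chapters 3 and 5.
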